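# A short proof of the periodicity theorem for extensions of Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou proved that, under suitable hypotheses, the groups $\operatorname{Ext}^i(\Delta(\lambda),\Delta(\mu))$ and $\operatorname{Ext}^i(\Delta(\lambda),L(\mu))$ for $GL_n$ are unchanged when a power $q$ of the characteristic is added to $\lambda_1$ and $\mu_1$. We give a one-page proof, in which both isomorphisms are induced by multiplication by $x_{11}^q$. The proof also lowers the bound on $q$ and removes the hypothesis $\lambda_1\ge r/2$ from the statement about simple modules.

## 1. Introduction

Let $K$ be an infinite field of characteristic $p>0$ and let $q=p^d$. For a partition $\lambda$ of $r$ with at most $n$ parts, let $\Delta(\lambda)$ and $L(\lambda)$ be the Weyl module and the simple module of the Schur algebra $S=S_K(n,r)$. Put $\lambda^+=(\lambda_1+q,\lambda_2,\dots,\lambda_n)$ and $S'=S_K(n,r+q)$.

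**Theorem 1.** *Let $\lambda,\mu$ be partitions of $r$ with at most $n$ parts, and suppose $q>\mu_1-\lambda_1$.*

1. *If $\mu_2\le\lambda_1$, then $\operatorname{Ext}^i_S(\Delta(\lambda),\Delta(\mu))\cong\operatorname{Ext}^i_{S'}(\Delta(\lambda^+),\Delta(\mu^+))$ for all $i$.*
2. *With no further hypothesis, $\operatorname{Ext}^i_S(\Delta(\lambda),L(\mu))\cong\operatorname{Ext}^i_{S'}(\Delta(\lambda^+),L(\mu^+))$ for all $i$.*

### Previous results

Maliakas and Stergiopoulou [MS, Theorem 1.1] proved this for $q>r-\lambda_1$, assuming in (2) that $\lambda_1\ge r/2$. Since $\mu_1\le r$, Theorem 1 contains their theorem. For $i=0$ in (1), they also obtained the bound $q>\min\{\lambda_2,\mu_1-\lambda_1\}$ [MS, Theorem 6.1]. Their theorem has since been applied to stable sheaf cohomology [RV].

Their proof is the only one of the full statement that I know. It compares the Santana–Yudin projective resolutions [SY] of $\Delta(\lambda)$ and $\Delta(\lambda^+)$ term by term. This requires an analysis of the straightening law, congruences for structure constants of Schur algebras, and a separate study of the radicals of Weyl modules.

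There are several related results.

- Hemmer [He, §7] treated the case $i=1$, $\mu=(r)$, $q>r$, with $p$ odd. He used Borel subgroup cohomology and the embedding $\operatorname{Sym}^rV\otimes V^{(d)}\subseteq \operatorname{Sym}^{r+q}V$, where $V^{(d)}$ is the $d$th Frobenius twist of the natural module. These two ideas are the closest precedent for our proof.
- Harman [Ha] proved periodic equivalences of categories in a stable range, where the first row contains at least half of the boxes. Part (1) is not confined to that range.
- Fiebig [F] proved a periodicity theorem for subquotients of the modular category $\mathcal O$, close in spirit to (2).
- Evangelou, Maliakas and Stergiopoulou [EMS] extended the case $i=0$ of (1) to additions in several rows.

### What is new

The main contribution is the proof. Over a Borel subgroup, the Ext groups depend only on the weight spaces with first coordinate at least $\lambda_1$. After discarding the other weight spaces, multiplication by $x_{11}^q$ is an isomorphism between the *modules* being compared. We therefore need no comparison of complexes, no tableau bases or straightening, and no structure constants. The characteristic enters once, through $(y+z)^q=y^q+z^q$.

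The two weakenings of the hypotheses of [MS] come at no extra cost. Section 2 recalls textbook material and Section 3 proves Theorem 1. Section 4, which the proof does not use, discusses sharpness and extends the result to all reductive groups.

## 2. Standard facts

Let $G=GL_n$, let $T$ be the diagonal torus, and let $B=TU$ be the group of lower triangular matrices, with $U$ unipotent. All modules are rational. Since $K$ is infinite, submodules and homomorphisms can be tested on $K$-points. We write $K_\nu$ for the one-dimensional $B$-module of weight $\nu\in\mathbb Z^n$, and $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\mathbb Z^n$.

**The modules.** The group $G$ acts on $A=K[x_{jk}:1\le j,k\le n]$ by the algebra automorphisms
$$g\cdot x_{jk}=\sum_l x_{jl}\,g_{lk}.$$
A *flag minor* of size $s$ is a minor of the matrix $(x_{jk})$ on the rows $1,\dots,s$ and any $s$ columns. A *$\mu$-product* is a product of $\mu_1$ flag minors whose sizes are the column lengths of the Young diagram of $\mu$. Let $v_\mu$ be the $\mu$-product whose factors are leading principal minors.

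The induced module $\nabla(\mu)=\operatorname{ind}_B^GK_\mu$ is the span of the $\mu$-products in $A$, and $L(\mu)$ is the $G$-submodule generated by $v_\mu$ [G, Chapters 4–5]. The upper triangular group $B^+$ preserves the line $Kv_\mu$, and $BB^+$ is dense in $G$. Hence
$$L(\mu)\text{ is generated by }v_\mu\text{ as a }B\text{-module}.\tag{2.1}$$

**Passage to $B$.** Contravariant duality $M\mapsto M^\circ$ satisfies $\nabla(\mu)^\circ\cong\Delta(\mu)$ and $L(\mu)^\circ\cong L(\mu)$ [J, II.2.12–13]. For every finite-dimensional $S$-module $M$,
$$\operatorname{Ext}^i_S(\Delta(\lambda),M^\circ)\cong\operatorname{Ext}^i_S(M,\nabla(\lambda))\cong\operatorname{Ext}^i_G(M,\nabla(\lambda))\cong\operatorname{Ext}^i_B(M,K_\lambda).\tag{2.2}$$
The first isomorphism is duality, and the second is Donkin's theorem ([D]; [J, II.A.10]). The third is Frobenius reciprocity together with Kempf's vanishing theorem [J, II.4.7].

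These facts hold in every characteristic, and none of them compares different degrees $r$. The following lemma is also standard (cf. [J, II.4.10]), and we include its proof.

**Lemma 2.** *If every weight $\nu$ of a $B$-module $N$ has $\nu_1<\lambda_1$, then $\operatorname{Ext}^i_B(N,K_\lambda)=0$ for all $i$.*

*Proof.* Every $B$-module $E$ embeds in the injective module $\operatorname{ind}_T^BE\cong E\otimes K[U]$. The coordinate functions $u_{kj}$ on $U$, for $j<k$, have weights $\varepsilon_j-\varepsilon_k$. Apply this embedding to $K_\lambda$ and to the successive cokernels. The result is an injective resolution $I^\bullet$ of $K_\lambda$ in which every weight is $\lambda$ plus a sum of positive roots. Such a weight has first coordinate at least $\lambda_1$, so $\operatorname{Hom}_B(N,I^\bullet)=0$. ∎

## 3. Proof of Theorem 1

In this section, *degree* means degree in the first-column variables $x_{11},\dots,x_{n1}$. A vector of weight $\nu$ in $A$ is homogeneous of degree $\nu_1$. Each flag minor is homogeneous of degree $0$ or $1$, so all elements of $\nabla(\mu)$ have degree at most $\mu_1$. Put $a=\lambda_1$.

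**Step 1: truncate.** Lower triangular matrices do not raise degrees. Thus, for a $B$-submodule $M\subseteq A$ and an integer $c$, the elements of degree less than $c$ form a $B$-submodule $M_{<c}$. Put
$$\tau_cM=M/M_{<c}.$$
An inclusion $M\subseteq N$ induces an inclusion $\tau_cM\subseteq\tau_cN$. Lemma 2 and the long exact sequence give
$$\begin{aligned}\operatorname{Ext}^i_B(M,K_\lambda)&\cong\operatorname{Ext}^i_B(\tau_aM,K_\lambda),\\ \operatorname{Ext}^i_B(M,K_{\lambda^+})&\cong\operatorname{Ext}^i_B(\tau_{a+q}M,K_{\lambda^+}).\end{aligned}\tag{3.1}$$

**Step 2: multiply by $x_{11}^q$.** The diagram of $\mu^+$ is that of $\mu$ with $q$ extra columns of length one. Hence $x_{1k}^q\nabla(\mu)\subseteq\nabla(\mu^+)$ for every $k$. Multiplication by $x_{11}^q$ raises the degree of every nonzero polynomial by exactly $q$, so it induces an injective linear map
$$\varphi:K_{q\varepsilon_1}\otimes\tau_a\nabla(\mu)\longrightarrow\tau_{a+q}\nabla(\mu^+),\qquad 1\otimes\overline f\longmapsto\overline{x_{11}^qf}.$$
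For $b\in B$ and $f\in\nabla(\mu)$ we have, since $q$ is a power of $p$,
$$b\cdot(x_{11}^qf)=\Big(\sum_k b_{k1}x_{1k}\Big)^q(b\cdot f)=b_{11}^q\,x_{11}^q\,(b\cdot f)+\sum_{k>1}b_{k1}^q\,x_{1k}^q\,(b\cdot f).$$
The last sum has degree at most $\mu_1<a+q$, so it vanishes in $\tau_{a+q}\nabla(\mu^+)$. Therefore $\varphi$ is an injective homomorphism of $B$-modules.

**Step 3: if $\mu_2\le a$, then $\varphi$ is surjective.** The target is spanned by the classes of the $\mu^+$-products of degree at least $a+q$. Such a product has exactly $\mu_2$ factors of size greater than one, and these contribute at most $\mu_2\le a$ to its degree. Hence at least $q$ of its factors of size one equal $x_{11}$. It is therefore $x_{11}^q$ times a $\mu$-product.

**Step 4: $\varphi$ always matches the simple modules.** By (2.1), the $B$-submodule $K_{q\varepsilon_1}\otimes\tau_aL(\mu)$ of the source is generated by $1\otimes\overline{v_\mu}$. Likewise, the $B$-submodule $\tau_{a+q}L(\mu^+)$ of the target is generated by $\overline{v_{\mu^+}}$. Since $x_{11}^qv_\mu=v_{\mu^+}$ and $\varphi$ is injective, $\varphi$ maps the first submodule isomorphically onto the second.

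**Conclusion.** Let $(M,M^+)$ be $(\nabla(\mu),\nabla(\mu^+))$ in case (1), and $(L(\mu),L(\mu^+))$ in case (2). In both cases we have shown that
$$K_{q\varepsilon_1}\otimes\tau_aM\cong\tau_{a+q}M^+$$
as $B$-modules. Tensoring with $K_{q\varepsilon_1}$ is an autoequivalence of the category of $B$-modules, and it sends $K_\lambda$ to $K_{\lambda^+}$. Together with (3.1), this gives
$$\operatorname{Ext}^i_B(M,K_\lambda)\cong\operatorname{Ext}^i_B(\tau_aM,K_\lambda)\cong\operatorname{Ext}^i_B(\tau_{a+q}M^+,K_{\lambda^+})\cong\operatorname{Ext}^i_B(M^+,K_{\lambda^+}).$$
By (2.2), applied to $S$ and to $S'$, the outer terms are the groups in Theorem 1. ∎

## 4. Complements

### The hypotheses

The two examples in [MS, Example 6.2] show that (1) can fail when $q=\mu_1-\lambda_1$, and also when $\mu_2>\lambda_1$.

Part (2) can also fail when $q=\mu_1-\lambda_1$. Take $n=2$, $q>1$, $\mu=(pq,0)$ and $\lambda=(pq-q,q)$. For $GL_2$ and any dominant weight $\nu$,
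$$\sum_i(-1)^i\dim\operatorname{Ext}^i_G(\Delta(\nu),M)=\dim M_\nu-\dim M_{\nu+(1,-1)},$$
because both sides are additive in $M$ and agree on induced modules. By Steinberg's tensor product theorem, $L(\mu)$ has weights $(pq,0)$ and $(0,pq)$, while $L(\mu^+)$ has weights $(pq+q,0)$, $(pq,q)$, $(q,pq)$ and $(0,pq+q)$, all of multiplicity one. The Euler characteristic is therefore $0$ for $(\lambda,\mu)$ and $1$ for $(\lambda^+,\mu^+)$.

### Reductive groups

Now let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Let $B$ be the Borel subgroup of the negative roots, $W$ the Weyl group, and $\le$ the usual order on weights.

**Theorem 3.** *Let $\lambda,\mu,\omega$ be dominant weights with $\mu-\lambda=\sum_\alpha c_\alpha\alpha$, where $\alpha$ runs over the simple roots and $c_\alpha\in\mathbb Z$. Let $J$ be the set of simple roots with $\langle\omega,\alpha^\vee\rangle\ne0$, and suppose $q>c_\alpha$ for all $\alpha\in J$. Then, for all $i$,*
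$$\operatorname{Ext}^i_G(\Delta(\lambda),L(\mu))\cong\operatorname{Ext}^i_G(\Delta(\lambda+q\omega),L(\mu+q\omega)).$$
*If also $c_\alpha\le\langle\mu,\alpha^\vee\rangle$ for all $\alpha\in J$, the same holds with $\Delta$ in place of $L$.*

*Proof.* Let $\tau_\lambda M$ be the quotient of $M$ by the $B$-submodule $\bigoplus_{\nu\not\ge\lambda}M_\nu$. Duality, Kempf's theorem and the resolution in the proof of Lemma 2 give
$$\operatorname{Ext}^i_G(\Delta(\lambda),M^\circ)\cong\operatorname{Ext}^i_B(\tau_\lambda M,K_\lambda).$$

The induced modules lie in the integral domain $K[G]$ and satisfy $\nabla(\nu)\nabla(\nu')\subseteq\nabla(\nu+\nu')$. Let $x\in\nabla(\omega)$ be a highest weight vector. Multiplication by $x^q$ shifts weights by $q\omega$, so it induces an injection
$$\varphi:K_{q\omega}\otimes\tau_\lambda\nabla(\mu)\longrightarrow\tau_{\lambda+q\omega}\nabla(\mu+q\omega).$$

Every weight of $\nabla(\omega)$ other than $\omega$ is at most $\omega-\alpha$ for some $\alpha\in J$. Indeed, the weights are the same as in characteristic zero, where the simple lowering operators outside $J$ kill the highest weight vector. So for $b\in B$ we have
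$$(b\cdot x)^q=\omega(b)^qx^q+\sum_jy_j^q,$$
where each $y_j\in\nabla(\omega)$ has such a weight. The weights of $y_j^q\nabla(\mu)$ are at most $\mu+q\omega-q\alpha$ for some $\alpha\in J$. Since $q>c_\alpha$, none of them is $\ge\lambda+q\omega$. Thus $\varphi$ is a $B$-homomorphism. It sends a highest weight vector to a highest weight vector, so Step 4 and the conclusion of Section 3 prove the first assertion.

For the second assertion, it suffices to show that the source and target of $\varphi$ have the same dimension. Let $\nu\ge\lambda$. Kostant's multiplicity formula reads
$$\dim\nabla(\mu)_\nu=\sum_{w\in W}\det(w)\,P(w\cdot\mu-\nu),$$
where $P$ is the partition function and $w\cdot\mu=w(\mu+\rho)-\rho$. If a reduced expression of $w$ contains $s_\alpha$ with $\alpha\in J$, then
$$w\cdot\mu\le s_\alpha\cdot\mu=\mu-(\langle\mu,\alpha^\vee\rangle+1)\alpha\not\ge\lambda,$$
so $w$ contributes zero. For the same reason it contributes zero to $\dim\nabla(\mu+q\omega)_{\nu+q\omega}$. Every other $w$ fixes $\omega$, and so contributes equally to the two dimensions. Hence $\varphi$ is an isomorphism. ∎
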